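\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{proposition*}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\eq}{eq}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{Zero-error communication with an equality oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This note shows that, in communication at constant cost with an equality oracle, a randomised protocol that never gives a wrong answer can be made deterministic. Matrices are finite, and none of our bounds depend on their size.

We begin with the model. A \emph{Boolean matrix} is a map $A:X\times Y\to\{0,1\}$. It is an \emph{equality matrix} if there are maps $\alpha$ on $X$ and $\beta$ on $Y$ such that $A(x,y)=1$ exactly when $\alpha(x)=\beta(y)$. A \emph{protocol of cost $c$} is a decision tree of depth at most $c$ in which each node queries an equality matrix at $(x,y)$. Sending a bit is a special case of such a query. We write $\eq(A)$ for the least $k$ such that $A$ is an entrywise Boolean function of $k$ equality matrices. If $c$ is the least cost of a protocol computing $A$, then $c\le \eq(A)\le 2^c$.

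Randomness helps in this model if errors are allowed. This was first shown, at logarithmic cost, by Chattopadhyay, Lovett and Vinyals \cite{CLV}. At constant cost the basic example is adjacency in the cube $\F_2^n$. It has a randomised protocol of bounded cost, even with one-sided error, but no deterministic one \cite{HHH,HWZ}. Stronger separations are in \cite{GHR}, and \cite{HH,GHRS} give more background.

This leaves the case of no error. A \emph{zero-error protocol of cost $c$} for $A$ is a probability distribution on protocols of cost $c$, with outputs in $\{0,1,?\}$, such that on every input $(x,y)$ the output is either $A(x,y)$ or $?$, the latter with probability at most $\frac12$. We prove the following.

\begin{theorem}\label{thm.main}
For every $c$ there is a $k$ such that every Boolean matrix $A$ with a zero-error protocol of cost $c$ has $\eq(A)\le k$.
\end{theorem}

With the usual subscript for constant-cost classes, this says that
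\[
\mathsf{ZPP}_0^{\mathsf{EQ}}=\mathsf{RP}_0^{\mathsf{EQ}}\cap\mathsf{coRP}_0^{\mathsf{EQ}}=\mathsf{P}_0^{\mathsf{EQ}}.
\]
Without the oracle the corresponding statement is classical \cite{AUY}. With the oracle it has not, as far as we know, been settled before.

The proof uses protocols only through a norm. For $g:X\times Y\to\R^d$ let $\|g\|_\gamma$ be the least $M$ for which there are vectors $u_x$ and $v_{y,1},\dots,v_{y,d}$ in a real Hilbert space with
\begin{equation}\label{eq.fact}
g(x,y)=\big(\langle u_x,v_{y,j}\rangle\big)_{j=1}^d,\qquad \|u_x\|\le1,\qquad \sum_{j}\|v_{y,j}\|^2\le M^2 .
\end{equation}
For $d=1$ this is the factorisation norm $\gamma_2$, or equivalently the Schur multiplier norm. It is submultiplicative for the entrywise product, and equality matrices have norm at most $1$.

\begin{theorem}\label{thm.norm}
For every $M$ there is a $k$ with the following property. Suppose that $A$ is Boolean, that $g_0,g_1$ are real matrices with $\|g_0\|_\gamma,\|g_1\|_\gamma\le M$, and that
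\[
A(x,y)=i\quad\Longrightarrow\quad |g_i(x,y)|\ge1\ \text{ and }\ g_{1-i}(x,y)=0 .
\]
Then $\eq(A)\le k$.
\end{theorem}

The closest earlier result is the case $g_1=A$, $g_0=1-A$. This was conjectured in \cite{HHH} and, after progress in \cite{BHT,GH}, was proved with an explicit bound by Beke, Goh, Hatami, Jaffe and Naylor \cite{BGHJN}. It is the matrix counterpart of the idempotent theorems of Cohen \cite{Coh} and of Green and Sanders \cite{GS}, and we do not use it.

It is tempting to reduce Theorem \ref{thm.norm} to that case by writing $A=g_1/(g_0+g_1)$. However, the reciprocal of a matrix of bounded norm can have arbitrarily large norm even when all the entries are at least $1$ in modulus. This is the Wiener--Pitt phenomenon. Nor is there any integrality in $g_0$ and $g_1$ to exploit, since their non-zero entries are free to fill an interval.

Our argument is by compactness and gives no explicit value of $k$. In Theorem \ref{thm.main} the growth must be at least exponential. Indeed, suppose that $A$ is $N\times N$ with $m$ ones in each column. The row player sends a random hash of $x$ with $4m$ possible values. The column player reports whether none, one or several of the $m$ rows marked in column $y$ have this hash. They then answer $0$, make one equality query, or give up, respectively. This is a zero-error protocol of cost $\log_2m+O(1)$. There are $\binom Nm^N$ such matrices, and at most $2^{2^k}(2N)^{2Nk}$ matrices with $\eq(A)\le k$. Letting $N\to\infty$ gives $k\ge m/2$.

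\section{Overview and deduction of the main theorems}\label{sec.over}

We shall determine exactly which restrictions on the values of a matrix of given norm force the conclusion of Theorem \ref{thm.norm}. If $\nu$ is an $\R^d$-valued measure on $[0,1]$, write $\|\nu\|$ for its total variation with respect to the Euclidean norm. Its \emph{odd moments} are the vectors $\int t^{j}\,d\nu(t)$ for $j=1,3,5,\dots$. They converge to $\nu(\{1\})$.

\begin{theorem}\label{thm.det}
Let $\Omega_0,\Omega_1\subset\R^d$ be disjoint closed sets and let $M>0$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a $k$ such that $\eq(A)\le k$ whenever $A$ is Boolean and some $g$ with $\|g\|_\gamma\le M$ has $g(x,y)\in\Omega_{A(x,y)}$ for all $x,y$.
\item[(ii)] If $\|\nu\|\le M$ and the odd moments of $\nu$ all lie in $\Omega_0\cup\Omega_1$, then they all lie in $\Omega_0$ or they all lie in $\Omega_1$.
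\end{enumerate}
\end{theorem}

A measure violating (ii) gives a counterexample to (i) on the cube, as we check in \S\ref{sec.cube}. The substance of the theorem is that these counterexamples are universal, with no loss in the norm.

\begin{proof}[Proof of Theorem \ref{thm.norm}]
Put $\Omega_0=\{(r,0):|r|\ge1\}$ and $\Omega_1=\{(0,r):|r|\ge1\}$. A direct sum of factorisations shows that $\|(g_0,g_1)\|_\gamma\le2M$. So it is enough to verify (ii) for measures $\nu=(\nu_0,\nu_1)$ of any finite norm.

Suppose that the odd moments of $\nu$ lie in $\Omega_0\cup\Omega_1$. Since they converge, they eventually stay in one of the two sets, say $\Omega_0$. Then for some odd $j$ the measure $t^j\,d\nu_1(t)$ annihilates every polynomial in $t^2$. These polynomials are dense in $C[0,1]$, so $\nu_1$ is concentrated at $0$. Thus every odd moment of $\nu_1$ vanishes, and no odd moment of $\nu$ lies in $\Omega_1$.
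\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
If $B$ is an equality matrix then $\|B\|_\gamma+\|1-B\|_\gamma\le3$. By induction on the depth, the indicator of the inputs on which a protocol of cost $c$ gives a specified output has norm at most $3^c$. Let $g_i(x,y)$ be twice the probability that the zero-error protocol outputs $i$. By convexity $\|g_i\|_\gamma\le2\cdot3^c$, and Theorem \ref{thm.norm} applies.
\end{proof}

To prove that (ii) implies (i) we pass to an infinite matrix with many symmetries. Each row and each column then determines an orthogonal projection. Applying the two projections alternately carries a row vector to a vector that the row and the column have in common. The entries seen on the way are the odd moments of a measure, so by (ii) the Boolean value never changes.

The use of alternating projections in a saturated structure is due to Chevalier and Hrushovski \cite{CH}, who work under a discreteness hypothesis on the weak closure of the vectors; see also \cite{BIT}. We replace that hypothesis by (ii). Moment conditions of this sort come from the work of Host and Parreau \cite{HP} and of M\'ela \cite{Mel} on Fourier transforms of measures.

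We now construct the limit. Neither (i) nor (ii) changes if we intersect $\Omega_0$ and $\Omega_1$ with the closed ball of radius $M$. So we may assume that they are compact, and fix $\delta>0$ such that points of $\Omega_0$ and points of $\Omega_1$ are at distance at least $\delta$. Let $(A_n,g_n)$ be any sequence of pairs as in (i), on sets $X_n\times Y_n$, and fix a factorisation \eqref{eq.fact} of each $g_n$.

Form a first-order structure $\cM_n$ with three sorts: $X_n$, $Y_n$, and the set $S_n$ of all subsets of $Y_n$. Its relations are $A_n$, membership between $Y_n$ and $S_n$, and, for every rational $q$ and all $i,j\le d$, the relations
\[
\langle u_x,u_{x'}\rangle\le q,\qquad \langle u_x,v_{y,j}\rangle\le q,\qquad \langle v_{y,i},v_{y',j}\rangle\le q .
\]
The language is countable. The sentences that hold in $\cM_n$ for almost all $n$, with respect to a fixed non-principal ultrafilter, form a complete theory. Let $\cM$ be an $\aleph_1$-saturated and strongly $\aleph_1$-homogeneous model of this theory; such models exist by \cite[Chapter 10]{Hod}. Denote its sorts by $X,Y,S$, its Boolean relation by $A$, and its automorphism group by $G$. We use the following properties.
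\begin{enumerate}
\item[(M1)] A sentence true in $\cM$ is true in $\cM_n$ for infinitely many $n$.
\item[(M2)] A set of formulas with countably many variables and parameters has a solution in $\cM$ if each of its finite subsets does.
\item[(M3)] If two countable tuples have the same type, meaning that they satisfy the same parameter-free formulas, then an element of $G$ maps one to the other.
\end{enumerate}
By (M1), an element of $S$ is determined by its members, so we regard it as a subset of $Y$. For the same reason every subset of $Y$ that is definable with parameters belongs to $S$.

For a countable $B\subset\cM$, let $G_B$ be the pointwise stabiliser of $B$. Let $\acl(B)$ be the union of the finite sets definable with parameters from $B$. This set is countable, and $\acl(\acl(B))=\acl(B)$. Moreover,
\begin{equation}\label{eq.acl}
\text{if the $G_B$-orbit of $z$ is finite, then } z\in\acl(B).
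\end{equation}
Indeed, if $z\notin\acl(B)$ then by (M2) infinitely many elements have the same type as $z$ over $B$, and by (M3) they all lie in its orbit. For $a\in X$ and $b\in Y$ put
\[
E(a,b):=\acl(a)\cap\acl(b)\cap S .
\]
Informally, these are the sets of columns that each player can place on a finite list without consulting the other.

There are three ingredients. The first is the Hilbert space case of the splitting theorem of Jacobs, de Leeuw and Glicksberg \cite{dLG}.

\begin{proposition}\label{prop.ap}
Let $K$ be a group of orthogonal operators on a real Hilbert space. The vectors whose $K$-orbits are relatively compact in norm form a closed subspace, and the orthogonal projection onto it lies in the weak operator closure of $K$.
\end{proposition}

With its help we find an element of $E(a,b)$ that decides the entry $A(a,b)$ and depends on $b$ only through $E(a,b)$.

\begin{proposition}\label{prop.common}
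Suppose that {\rm(ii)} holds. Then there is a map $z:X\times Y\to S$ such that
\begin{enumerate}
\item[(a)] $z(a,b)\in E(a,b)$;
\item[(b)] $A(a,b)=1$ if and only if $b\in z(a,b)$;
\item[(c)] if $\sigma\in G$ has $\sigma a=a'$ and $\sigma E(a,b)=E(a',b')$, then $\sigma z(a,b)=z(a',b')$.
\end{enumerate}
\end{proposition}

The last ingredient returns us to finite matrices.

\begin{proposition}\label{prop.eq}
If there is a map $z$ satisfying {\rm(a)}, {\rm(b)} and {\rm(c)}, then $\eq(A_n)$ is bounded along an infinite subsequence.
\end{proposition}

We prove these in \S\ref{sec.ap}, \S\ref{sec.common} and \S\ref{sec.eq}.

\begin{proof}[Proof that {\rm(ii)} implies {\rm(i)} in Theorem \ref{thm.det}]
If (i) fails then we may choose the sequence $(A_n,g_n)$ with $\eq(A_n)\to\infty$. This contradicts Propositions \ref{prop.common} and \ref{prop.eq}.
\end{proof}

\section{Almost periodic vectors}\label{sec.ap}

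Our groups need not be amenable, so we include the standard argument to make it clear that no such assumption is involved.

\begin{proof}[Proof of Proposition \ref{prop.ap}]
Let $\Sigma$ be the weak operator closure of $K$. It is a compact set of contractions. Multiplication is separately continuous, so $\Sigma$ is a semigroup. For every vector $w$, the set $\Sigma w$ is the weak closure of $Kw$.

By Zorn's lemma, $\Sigma$ has a minimal non-empty closed left ideal $L$. The Ellis--Numakura lemma says that a compact Hausdorff semigroup with continuous right translations contains an idempotent. So $L$ contains an idempotent $P$. As $P$ is a contraction, it is an orthogonal projection. We show that $\ran P$ is the set in the statement.

For $T\in\Sigma$, the set $\Sigma TP$ is a closed left ideal contained in $L$, and hence equals $L$. Thus $T'TP=P$ for some contraction $T'$, and so $T$ is isometric on $\ran P$. If $w\in\ran P$, it follows that the weakly compact set $\Sigma w$ lies on the sphere of radius $\|w\|$. The weak and norm topologies agree on a sphere, so $\Sigma w$ is norm compact.

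Conversely, suppose that $Kw$ is relatively compact in norm. Its weak and norm closures then coincide, so $\|Pw\|=\|w\|$. This forces $Pw=w$.
\end{proof}

\section{From two projections to a common element}\label{sec.common}

We first recover a Hilbert space from $\cM$. Introduce symbols $u_x$ for $x\in X$ and $v_{y,j}$ for $y\in Y$, $j\le d$. Define the inner product of two symbols to be the infimum of the rationals $q$ for which the corresponding relation holds in $\cM$.

By (M1), the inner products attached to any finite tuple from $X$ and $Y$ can be approximated arbitrarily well by those of a tuple in some $\cM_n$ with the same values of the Boolean relation. The form is therefore symmetric and positive semidefinite. Factoring out null vectors and completing gives a real Hilbert space $H$, in which the norm bounds of \eqref{eq.fact} hold. The group $G$ acts orthogonally on $H$ by $\sigma u_x=u_{\sigma x}$ and $\sigma v_{y,j}=v_{\sigma y,j}$.

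For $w\in H$ and $y\in Y$ put $g(w,y):=(\langle w,v_{y,j}\rangle)_{j=1}^d$. Then
\begin{equation}\label{eq.lip}
|g(w,y)|\le M\|w\|\qquad\text{and}\qquad g(u_x,y)\in\Omega_{A(x,y)},
\end{equation}
the second by the same approximation, since $\Omega_0$ and $\Omega_1$ are closed.

Let $W$ be the weak closure of $\{u_x:x\in X\}$. It is $G$-invariant, and $g(w,y)\in\Omega_0\cup\Omega_1$ for all $w\in W$ and $y\in Y$. Each $w\in W$ therefore determines a Boolean row, with support
\[
s(w):=\{y\in Y:g(w,y)\in\Omega_1\}.
\]
Clearly $s(\sigma w)=\sigma s(w)$ for $\sigma\in G$.

\begin{lemma}\label{lem.s}
The map $s$ has the following properties.
\begin{enumerate}
\item For each $y\in Y$, the set $\{w\in W:y\in s(w)\}$ is both open and closed in the weak topology of $W$.
\item If $w,w'\in W$ and $\|w-w'\|<\delta/M$, then $s(w)=s(w')$.
\item $s(w)\in S$ for all $w\in W$.
\end{enumerate}
\end{lemma}

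\begin{proof}
Part (1) holds because $g(\cdot,y)$ is weakly continuous and maps $W$ into the union of the disjoint closed sets $\Omega_0$ and $\Omega_1$. Part (2) follows from \eqref{eq.lip}.

For (3), note that $w$ lies in the norm-closed convex hull of the vectors $u_x$. Choose a convex combination $w'$ of $u_{x_1},\dots,u_{x_m}$ with $\|w-w'\|<\delta/(4M)$. Finitely many of the relations $\langle u_{x_i},v_{y,j}\rangle\le q$ cut $Y$ into finitely many definable cells, on each of which every function $g(u_{x_i},\cdot)$ varies by at most $\delta/2$. The same is then true of $g(w',\cdot)$. By \eqref{eq.lip}, the function $g(w,\cdot)$ varies by less than $\delta$ on each cell. Hence $s(w)$ is a union of cells, so it is definable and belongs to $S$.
\end{proof}

For countable $B\subset\cM$, let $P_B$ be the projection given by Proposition \ref{prop.ap} for the action of $G_B$ on $H$. Since $P_Bw$ lies in the weak closure of $G_Bw$, we have $P_BW\subset W$. The description of the range shows that
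\begin{equation}\label{eq.proj}
\sigma P_B\sigma^{-1}=P_{\sigma B}\quad(\sigma\in G),\qquad\text{and}\qquad \ran P_B\subset\ran P_{B'}\quad(B\subset B').
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop.common}]
Define
\[
z(a,b):=s\big(P_{E(a,b)}u_a\big).
\]
Property (c) follows from the first part of \eqref{eq.proj}. To prove (a) and (b), fix $a$ and $b$, and write
\[
E:=E(a,b),\qquad P:=P_{\acl(a)},\qquad Q:=P_{\acl(b)},\qquad T:=PQP .
\]
The vector $u_a$ is fixed by $G_{\acl(a)}$, so $Pu_a=u_a$. Similarly $Qv_{b,j}=v_{b,j}$ for each $j$.

The vectors $w_m:=T^mu_a$, for $m\ge0$, lie in $W\cap\ran P$. The operator $T$ is a positive contraction whose fixed space is $\ran P\cap\ran Q$. By the spectral theorem, $w_m$ converges in norm to some
\[
w\in W\cap\ran P\cap\ran Q .
\]
We establish three facts about $w$.

\smallskip
\emph{First, $A(a,b)=1$ if and only if $b\in s(w)$.} Since $(QP)^*(QP)=T$, the polar decomposition gives a contraction $U$ with $QP=UT^{1/2}$. For every $m\ge0$,
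\[
\langle w_m,v_{b,j}\rangle=\langle QPT^mu_a,v_{b,j}\rangle=\big\langle (T^{1/2})^{2m+1}u_a,\,U^*v_{b,j}\big\rangle .
\]
Let $\Pi$ be the spectral measure of $T^{1/2}$, which is carried by $[0,1]$. Define
\[
\nu(I):=\big(\langle\Pi(I)u_a,U^*v_{b,j}\rangle\big)_{j=1}^d ,
\qquad\text{so that}\qquad
g(w_m,b)=\int t^{2m+1}\,d\nu(t).
\]
For any finite Borel partition $(I_r)$ of $[0,1]$, the Cauchy--Schwarz inequality gives
\[
\sum_r|\nu(I_r)|\le\sum_r\|\Pi(I_r)u_a\|\Big(\sum_j\|\Pi(I_r)U^*v_{b,j}\|^2\Big)^{1/2}
\le\|u_a\|\Big(\sum_j\|v_{b,j}\|^2\Big)^{1/2}.
\]
Hence $\|\nu\|\le M$. The odd moments of $\nu$ lie in $\Omega_0\cup\Omega_1$ because $w_m\in W$, and the first of them is $g(u_a,b)\in\Omega_{A(a,b)}$. By (ii) they all lie in $\Omega_{A(a,b)}$, and so does their limit $g(w,b)$.

\smallskip
\emph{Second, $s(w)\in E$.} Since $w\in\ran P$, its $G_{\acl(a)}$-orbit is totally bounded. By Lemma \ref{lem.s}(2), the map $s$ takes finitely many values on this orbit. So $s(w)$, which belongs to $S$ by Lemma \ref{lem.s}(3), has a finite $G_{\acl(a)}$-orbit. By \eqref{eq.acl} it lies in $\acl(\acl(a))=\acl(a)$. The same reasoning with $Q$ puts it in $\acl(b)$.

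\smallskip
\emph{Third, $s(w)=z(a,b)$.} By \eqref{eq.proj} we have $P_EP=P_EQ=P_E$. Hence $P_Ew_m=P_Eu_a$ for all $m$, and so $P_Ew=P_Eu_a$. By the second fact, $G_E$ fixes $s(w)$. Thus $s$ is constant on the orbit $G_Ew$, and by Lemma \ref{lem.s}(1) it is constant on the weak closure of that orbit. This closure contains $P_Ew$, so
\[
s(w)=s(P_Ew)=s(P_Eu_a)=z(a,b).
\]

\smallskip
Together the three facts give (a) and (b).
\end{proof}

\section{From common elements to equality queries}\label{sec.eq}

Let $\bar e$ be a finite tuple of variables of sort $S$. Call a parameter-free formula $\phi(x,\bar e)$ a \emph{list} if there is an $\ell$ such that, in $\cM$, each $x\in X$ satisfies it with at most $\ell$ tuples $\bar e$. Define lists $\psi(y,\bar e)$ in the same way. A \emph{meeting formula} is one of the form
\begin{equation}\label{eq.meet}
\exists\bar e\ \big(\phi(x,\bar e)\wedge\psi(y,\bar e)\big),
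\end{equation}
where $\phi$ and $\psi$ are lists.

\begin{lemma}\label{lem.meet}
Suppose that $(a,b)$ and $(a',b')$ satisfy the same meeting formulas. Then there are $\sigma,\tau\in G$, with $\sigma a=a'$ and $\tau b=b'$, that agree on $E(a,b)$ and map it onto $E(a',b')$.
\end{lemma}

\begin{proof}
Write $E:=E(a,b)$ and $E':=E(a',b')$. Let $\bar e$ be a finite tuple from $E$, and let $\phi,\psi$ be any parameter-free formulas such that $\phi(a,\bar e)$ and $\psi(b,\bar e)$ hold.

The entries of $\bar e$ lie in $\acl(a)$. So there is a parameter-free formula $\theta$ such that $\theta(a,\cdot)$ has a finite number $\ell$ of solutions, one of which is $\bar e$. Conjoin to $\phi$ both $\theta$ and the assertion that $\theta(x,\cdot)$ has at most $\ell$ solutions. The result is a list that still holds at $(a,\bar e)$. Strengthen $\psi$ in the same way. The resulting meeting formula holds at $(a,b)$, and hence at $(a',b')$. Therefore some $\bar e'$ satisfies both $\phi(a',\bar e')$ and $\psi(b',\bar e')$.

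By (M2) there is now a map $f:E\to S$ such that
\begin{align*}
\big(a,(e)_{e\in E}\big)\ &\text{ has the same type as }\ \big(a',(f(e))_{e\in E}\big),\\
\big(b,(e)_{e\in E}\big)\ &\text{ has the same type as }\ \big(b',(f(e))_{e\in E}\big).
\end{align*}
In particular $f$ is injective and $f(E)\subset E'$. Exchanging the roles of the two pairs gives a similar injection $f':E'\to E$.

The injection $f\circ f':E'\to E'$ preserves the type of each element over $a'$. Each such type has only finitely many realisations, because $E'\subset\acl(a')$. So $f\circ f'$ permutes the elements of $E'$ of each type, and it follows that $f(E)=E'$. Applying (M3) to the two displayed lines gives $\sigma$ and $\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.eq}]
Suppose that $(a,b)$ and $(a',b')$ satisfy the same meeting formulas, and take $\sigma,\tau$ from Lemma \ref{lem.meet}. By (c) and then (a),
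\[
z(a',b')=\sigma z(a,b)=\tau z(a,b).
\]
Since $b'=\tau b$, property (b) gives $A(a',b')=A(a,b)$.

By (M2), every complete type of a pair in $X\times Y$ is realised in $\cM$. So any type containing $A(x,y)$ is separated from any type containing $\neg A(x,y)$ by a meeting formula or the negation of one. Both of these sets of types are compact. Using compactness of the second, each type in the first is separated from all of the second by a finite conjunction of such formulas. Using compactness of the first, $A(x,y)$ is equivalent in $\cM$ to a finite disjunction of these conjunctions.

Thus $A$ is a Boolean combination of some number $r$ of meeting formulas. Let $\ell$ be a common bound for the lists that occur in them. The equivalence and the bound can be expressed by a single sentence, which by (M1) holds in $\cM_n$ for infinitely many $n$.

Fix such an $n$ and one of the $r$ formulas \eqref{eq.meet}. For $x\in X_n$, enumerate the solutions of $\phi(x,\cdot)$ as $\alpha_1(x),\dots,\alpha_\ell(x)$, padding with a dummy symbol if necessary. For $y\in Y_n$, enumerate those of $\psi(y,\cdot)$ as $\beta_1(y),\dots,\beta_\ell(y)$, padding with a different dummy symbol. Then \eqref{eq.meet} holds exactly when $\alpha_i(x)=\beta_j(y)$ for some $i,j\le\ell$. We conclude that $\eq(A_n)\le r\ell^2$.
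\end{proof}

\section{Examples on the cube}\label{sec.cube}

It remains to prove that (i) implies (ii) in Theorem \ref{thm.det}. The construction is an average of Riesz products, of the kind used by M\'ela \cite{Mel}.

\begin{proof}[Proof that {\rm(i)} implies {\rm(ii)} in Theorem \ref{thm.det}]
Suppose that $\nu$ violates (ii). For odd $j$, define $h(j)\in\{0,1\}$ by $\int t^j\,d\nu\in\Omega_{h(j)}$. The function $h$ is not constant, but it is eventually constant because the moments converge.

Let $X_n$ and $Y_n$ be the vectors of even and odd weight in $\F_2^n$, and write $|\cdot|$ for Hamming weight. Put
\[
g_n(x,y):=\int t^{|x+y|}\,d\nu(t),\qquad A_n(x,y):=h(|x+y|),
\]
so that $g_n(x,y)\in\Omega_{A_n(x,y)}$.

We check that $\|g_n\|_\gamma\le M$. Set $\xi_0(t):=(1,0)$ and $\xi_1(t):=(t,\sqrt{1-t^2})$. The unit vectors $\Phi_x(t):=\xi_{x_1}(t)\otimes\dots\otimes\xi_{x_n}(t)$ satisfy $\langle\Phi_x(t),\Phi_y(t)\rangle=t^{|x+y|}$. Write $d\nu=\rho\,d\mu$, where $\mu$ is a probability measure and $\rho:[0,1]\to\R^d$ has Euclidean length $\|\nu\|$ everywhere. Then $u_x:=\Phi_x$ and $v_{y,i}:=\rho_i\Phi_y$ give a factorisation \eqref{eq.fact} in $L^2(\mu;\R^{2^n})$.

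Let $j$ be the largest odd number with $h(j)\ne h(j+2)$, and let $m:=n-j+1$. Keep only the rows whose first $j-1$ coordinates are $0$ and the columns whose first $j-1$ coordinates are $1$. What remains of $A_n$ is either $B_m$ or $1-B_m$, where $B_m$ is the $2^{m-1}\times2^{m-1}$ bipartite adjacency matrix of the $m$-cube. Hence $\eq(A_n)\ge\eq(B_m)$.

The eigenvalues of the $m$-cube are the sums $\epsilon_1+\dots+\epsilon_m$ with $\epsilon\in\{-1,1\}^m$. An $N\times N$ matrix has trace norm at most $N$ times its factorisation norm, so
\[
3^{\eq(B_m)}\ge\|B_m\|_\gamma\ge 2^{-(m-1)}\|B_m\|_{\mathrm{tr}}=\mathbb{E}\,|\epsilon_1+\dots+\epsilon_m| .
\]
The right-hand side tends to infinity with $m$, and so (i) fails.
\end{proof}

\end{document}
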